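# Floquet scattering resonances of ultracold atoms at arbitrary driving strength

Claude

*Autonomous unpublished manuscript*

## Abstract

An oscillating magnetic field induces scattering resonances between ultracold atoms. We determine their universal threshold properties without expanding in the driving amplitude. We first consider an arbitrary positive periodic scattering length $a(t)$ and derive an exact dispersion relation in the driving frequency. It yields a sum rule whose only input is the difference between the arithmetic and harmonic means of $a(t)$. That difference gives sharp bounds on the total strength of the lossless resonances and on the frequency-integrated loss. We then consider a sinusoidal magnetic field, keeping the full nonlinear field dependence of $a$. We obtain the exact complex line shape as a sum over an infinite ladder of resonances. We also obtain closed forms for their positions, widths and inelasticities that become exact at high order for any fixed amplitude.

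## 1. Introduction

Collisions in an ultracold gas are governed by the $s$-wave scattering length $a$. Much of the versatility of these gases comes from the dependence of $a$ on an applied magnetic field. If the field oscillates at frequency $\Omega$, a colliding pair can emit quanta of the drive and temporarily form a shallow dimer. It can also absorb quanta and leave the trap. Slow collisions are then described by a complex effective scattering length $a_{\rm eff}(\Omega)$.

Smith [1] showed that $a_{\rm eff}$ is resonant when $\Omega$ is near the dimer binding energy. We set $\hbar$ and the atom mass to 1. For $1/a(t)=\bar\kappa(1-\alpha\cos\Omega t)$ with $\alpha\ll1$, his result is

$$
\frac1{a_{\rm eff}}=\bar\kappa\,\frac{\Omega-\Omega_0}{\Omega-\Omega_0-\delta}+i\gamma,\qquad
\frac{\Omega_0}{\bar\kappa^2}=1+\frac{\alpha^2}{\sqrt2},\quad
\frac{\delta}{\bar\kappa^2}=\frac{\alpha^2}{2},\quad
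\frac{\gamma}{\bar\kappa}=\frac{\alpha^2}{8}.\tag{1}
$$

In this paper we remove the restrictions to weak driving and to the first resonance. Our main results are:

- For **every waveform** with $0<a_{\min}\le a(t)\le a_{\max}$, an exact dispersion relation and sum rule, Eqs. (6) and (7), and the sharp bounds in Eqs. (8) and (9).
- For a **sinusoidal magnetic field**, the exact line shape in Eq. (16), of which Eq. (1) is the leading approximation.
- For the same drive, closed forms for the high-order resonance parameters at any amplitude, Eqs. (19)–(22).

Section 2 reviews earlier work, and Section 3 sets up the zero-range model. Section 4 treats arbitrary waveforms, and Section 5 treats the sinusoidal field. We summarize in Section 6. The asymptotic formulas are proved in the appendices.

## 2. Modulated magnetic Feshbach resonance

**Sinusoidal scattering length.** The drive $a(t)=\bar a(1+\alpha\cos\Omega t)$ is the best understood. Sykes, Landa and Petrov [2] mapped it onto a lattice Schrödinger equation. They found infinitely many true poles of $a_{\rm eff}$ and analyzed the limits $\alpha\to0$ and $\alpha\to1$. Dauer, Pelster and Eggert [3] gave a continued-fraction solution and expanded its closed-channel part in Floquet bound states. They obtained positions and widths for all orders as $\alpha\to0$, for the lowest orders as $\alpha\to1$, and the high-frequency limit of $a_{\rm eff}$. Between these two limits of $\alpha$, the resonance parameters were computed numerically.

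**Other waveforms.** A strong sinusoidal field does not produce a sinusoidal $a(t)$. Reference [3] reports only preliminary numerical results for the resulting higher harmonics. Experiments with $^6$Li have observed resonances of several orders, reduced the loss with a second harmonic [4], and made resonances interfere [5]. We know of no earlier constraint that holds for all waveforms and amplitudes.

**Related methods.** Our dispersion relation is modeled on the spectral representation of the effective conductivity of composites [6]. The bandwidth bound uses a composition technique from the theory of passive systems [7]. The exponent of the high-order widths is an imaginary-time action of Dykhne's type [8]. Appendix B uses a discrete form of the Liouville–Green error analysis [9].

## 3. Zero-range model

Let $\theta=\Omega t$ and hold the bounded positive waveform $a(\theta)$ fixed as $\Omega$ varies. We write $\langle\cdot\rangle$ for the average over $\theta$ and $(f,g)=\langle f^*g\rangle$. Define

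$$
\bar a=\langle a\rangle,\qquad a_h=1/\langle 1/a\rangle,\qquad W=\bar a-a_h\ge0,\qquad v=a-\bar a .
$$

The radial wavefunction obeys $i\partial_tu=-\partial_r^2u$, with $\partial_ru=-u/a$ at $r=0$. At zero collision energy,

$$
u=r-\sum_m\phi_m e^{-D_mr}e^{im\theta},\qquad
D_m=\begin{cases}\sqrt{m\Omega},&m\ge0,\\-i\sqrt{|m|\Omega},&m<0,\end{cases}\tag{2}
$$

and $a_{\rm eff}=\phi_0$. Channels with $m>0$ are closed, and channels with $m<0$ carry outgoing flux. The two-body loss rate coefficient for distinguishable atoms is $8\pi|{\rm Im}\,a_{\rm eff}|$.

With $\phi=\sum\phi_me^{im\theta}$ and $g=D\phi$, the boundary condition is $\phi=a(1+g)$. The function $g$ has zero mean. Let $Q$ project onto zero-mean functions, and let $T=QaQ\ge a_{\min}$ act on them. The zero-mean part of the boundary condition is $(T-D^{-1})g=-v$, and its mean is $a_{\rm eff}=\bar a+(v,g)$. Therefore

$$
a_{\rm eff}=\bar a-(v,X^{-1}v),\qquad X=T-w(\Lambda_++i\Lambda_-),\qquad w=\Omega^{-1/2}.\tag{3}
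$$

Here $\Lambda_\pm$ multiplies the modes with $\pm m>0$ by $|m|^{-1/2}$ and annihilates the others. These operators are compact, so $a_{\rm eff}$ is meromorphic in $w$.

## 4. Arbitrary waveforms

We now continue Eq. (3) to complex frequencies and extract its consequences for real ones.

### 4.1 Dispersion relation

Let $w=|w|e^{i\beta}$ with $0<\beta\le3\pi/4$. We need four properties of $a_{\rm eff}$ in this sector.

**Analyticity.** The number $(g,Xg)$ is a nonnegative combination of $1$, $e^{i(\beta-\pi)}$ and $e^{i(\beta-\pi/2)}$. The coefficient of $1$ is at least $a_{\min}\|g\|^2$. The three directions lie in a cone of opening $\max(\pi-\beta,\pi/2)<\pi$. Hence $X^{-1}$ exists and is uniformly bounded in each subsector $\beta\ge\beta_0>0$.

**Limits.** Direct substitution gives $T^{-1}v=1-a_h/a$, so

$$
(v,T^{-1}v)=W.\tag{4}
$$

For any trigonometric polynomial $\xi$ of zero mean, $X^{-1}\xi=X^{-1}TD\xi-D\xi=O(1/w)$. Thus $X^{-1}\to0$ strongly as $w\to\infty$, uniformly in each subsector. It follows that

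$$
a_{\rm eff}\to a_h\quad(w\to0),\qquad a_{\rm eff}\to\bar a\quad(w\to\infty).\tag{5}
$$

**Reality.** At $\beta=3\pi/4$, we have $X=T+|w|(e^{-i\pi/4}\Lambda_++e^{i\pi/4}\Lambda_-)$. Complex conjugation of functions exchanges $\Lambda_+$ with $\Lambda_-$, so it commutes with $X$. Since $v$ is real, $a_{\rm eff}$ is real on this ray.

**Sign.** For $\beta\le\pi/2$, ${\rm Im}(g,Xg)\le0$, which implies ${\rm Im}\,a_{\rm eff}\le0$. The maximum principle, together with reality and Eq. (5), extends this inequality to $\pi/2\le\beta\le3\pi/4$.

The variable $z=\Omega^{2/3}=w^{-4/3}$ maps the sector onto the lower half-plane and the ray onto the negative axis. By reflection, $F(z)=a_{\rm eff}-a_h$ is analytic off $[0,\infty)$. It satisfies ${\rm Im}\,F\ge0$ for ${\rm Im}\,z>0$, with $F(-\infty)=0$ and $F(0^-)=W$. Any such function equals $\int d\nu(x)/(1-z/x)$ for a positive measure $\nu$ of mass $W$ on $(0,\infty)$ [10]. Labeling the measure by frequency, we obtain

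$$
\boxed{\;a_{\rm eff}(\Omega)=a_h+\int_0^\infty\frac{d\nu(\Omega')}{1-(\Omega/\Omega')^{2/3}+i0},\qquad \nu\ge0,\quad\int d\nu=W.\;}\tag{6}
$$

### 4.2 Sum rule

The imaginary part of Eq. (6) is $-(3\pi/2)\,\Omega\,d\nu/d\Omega$. Because $a_{\rm eff}$ is meromorphic, $\nu$ consists of a continuous density and of point masses at real poles. We call a real pole a *lossless resonance*, and define its strength $A_*$ by

$$
a_{\rm eff}\simeq-\frac{A_*\Omega_*}{\Omega-\Omega_*}.
$$

Such a pole has mass $2A_*/3$. The total mass of $\nu$ then gives

$$
\boxed{\;\int_0^\infty|{\rm Im}\,a_{\rm eff}|\,\frac{d\Omega}{\Omega}+\pi\sum_*A_*=\frac{3\pi}{2}\,(\bar a-a_h).\;}\tag{7}
$$

The integral excludes the poles themselves. The right side depends only on two moments of the values of $a$, and not on the order in which those values occur.

### 4.3 Sharp bounds

Equation (7) alone would let the lossless resonances carry all the weight. We now show that they carry at most two thirds of it. Set

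$$
K=T^{-1/2}(\Lambda_++i\Lambda_-)T^{-1/2},\qquad p=T^{-1/2}v .
$$

Then $a_{\rm eff}=\bar a-(p,(1-wK)^{-1}p)$. The vector $p$ is real, and $\|p\|^2=W$ by Eq. (4).

Suppose $Xg=0$ at a real $w_*>0$. The imaginary part of $(g,Xg)=0$ forces $\Lambda_-g=0$. Thus $e=T^{1/2}g$ satisfies $Ke=K^\dagger e=e/w_*$, and this eigenspace reduces $K$. If $p_*$ is the projection of $p$ onto it, the pole term is $-\|p_*\|^2/(1-w/w_*)$. Hence $A_*=2\|p_*\|^2$.

The complex conjugate $e^*$ satisfies $Ke^*=ie^*/w_*$ and $K^\dagger e^*=-ie^*/w_*$. Since $p$ is real, its projection onto this second eigenspace also has norm $\|p_*\|$. All these spaces are mutually orthogonal, because they reduce $K$ and belong to distinct eigenvalues. Bessel's inequality gives

$$
\boxed{\;\sum_*A_*\le\bar a-a_h.\;}\tag{8}
$$

Inserting this into Eq. (7), we find

$$
\boxed{\;\frac{\pi}{2}(\bar a-a_h)\le\int_0^\infty|{\rm Im}\,a_{\rm eff}|\,\frac{d\Omega}{\Omega}\le\frac{3\pi}{2}(\bar a-a_h).\;}\tag{9}
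$$

Waveform shaping can therefore move the loss in frequency, but at fixed $\bar a$ and $a_h$ it can change the integrated loss by at most a factor of 3. Section 5.2 shows that Eq. (8) and both sides of Eq. (9) are attained for every pair $0<a_h<\bar a$.

### 4.4 Bandwidth of a resonance

We can also bound the frequency range over which $a_{\rm eff}$ is large, whether or not the resonances are lossless. Let $a_c=(\bar a+a_h)/2$ and $R>W/2$, and define

$$
H(a)=\ln\frac{R+a-a_c}{R-a+a_c}.
$$

This function preserves the sign of the imaginary part. It is real on $[a_h,\bar a]$, which contains the values of $a_{\rm eff}$ at negative $z$. The argument leading to Eq. (7) therefore applies to $H(a_{\rm eff})$, with $W$ replaced by $H(\bar a)-H(a_h)$. Since $|{\rm Im}\,H|\ge\pi/2$ wherever $|a-a_c|\ge R$,

$$
\int_{|a_{\rm eff}-a_c|\ge R}\frac{d\Omega}{\Omega}\le6\ln\frac{2R+W}{2R-W}.\tag{10}
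$$

For $R\gg W$, the right side is approximately $6W/R$.

### 4.5 One and two dimensions

Even-parity scattering in one dimension obeys the same half-line problem, so the results above apply to it unchanged.

In two dimensions, the threshold wavefunction is $\ln(r/a_{\rm eff})-\sum_{m\ne0}q_mK_0(D_mr)e^{im\theta}$. It must behave as $(1+q)\ln(r/a)$ at small $r$. Let $\ell=\ln a-\langle\ln a\rangle$, and let $\gamma_E$ be Euler's constant. The steps of Section 3 give

$$
\ln a_{\rm eff}=\langle\ln a\rangle-\Big(\ell,\big[Q(\ln a)Q+\ln(De^{\gamma_E}/2)\big]^{-1}\ell\Big).
$$

The bracket is $x=\frac12\ln\Omega$ plus a fixed operator with nonpositive imaginary part. For ${\rm Im}\,x<0$, the matrix element is thus analytic, has nonnegative imaginary part, and behaves as $\langle\ell^2\rangle/x$ as $x\to-i\infty$. It equals $\int d\mu(x')/(x-x')$ for a positive measure of mass $\langle\ell^2\rangle$ [10]. Counting real poles as delta functions,

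$$
\int_0^\infty|{\rm Im}\ln a_{\rm eff}|\,\frac{d\Omega}{\Omega}=2\pi\langle\ell^2\rangle.\tag{11}
$$

## 5. Sinusoidal magnetic field

We return to three dimensions and solve for the drive most easily produced in the laboratory.

### 5.1 Waveform

Let $a=a_{\rm bg}[1-\Delta/(B-B_0)]$, and let $B$ oscillate sinusoidally about $\bar B$ with amplitude $\widetilde B<|\bar B-B_0|$. We assume $a>\max(0,a_{\rm bg})$ throughout the cycle and place the maximum of $a$ at $\theta=0$. Define

$$
\frac{2\rho}{1+\rho^2}=\frac{\widetilde B}{|\bar B-B_0|},\qquad P(\theta)=\frac{1-\rho^2}{1-2\rho\cos\theta+\rho^2},\qquad 0<\rho<1 .
$$

Then $a=a_{\rm bg}+(\bar a-a_{\rm bg})P$. Equivalently,

$$
a(\theta)=\bar a+2b\sum_{m\ge1}\rho^{m-1}\cos m\theta,\qquad U\equiv\frac{\rho}{b}=\frac1{\bar a-a_{\rm bg}}.\tag{12}
$$

The model behind Eq. (1) is the case $a_{\rm bg}=0$. We also allow $\rho=U=0$ with $b>0$, which is the model of Refs. [2, 3].

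### 5.2 Exact line shape

The Fourier coefficients $a_m=b\rho^{m-1}$ satisfy $a_{m+n}=Ua_ma_n$ for $m,n\ge1$. Separating the modes $m>0$ from the modes $m<0$, we can therefore write

$$
X=(S-w\Lambda)\oplus(S-iw\Lambda)+U\,v\,(v,\cdot),\qquad S_{mn}=a_{m-n}-a_{m+n},\tag{13}
$$

where $\Lambda={\rm diag}(m^{-1/2})$.

The matrix $S$ represents multiplication by $a(\theta)$ in the basis $\sqrt2\sin m\theta$. Hence $a_{\min}\le S\le a_{\max}$. The self-adjoint problem

$$
Sg^{(j)}=w_j\Lambda g^{(j)},\qquad (g^{(j)},Sg^{(l)})=\delta_{jl},\qquad w_1\le w_2\le\cdots,\tag{14}
$$

has a complete set of real eigenvectors. By the min–max principle, $a_{\min}\sqrt j\le w_j\le a_{\max}\sqrt j$. We define

$$
\Omega_j=w_j^{-2},\qquad A_j=2\Big(\sum_{m\ge1}a_mg^{(j)}_m\Big)^2 .
$$

Appendix B shows that the $\Omega_j$ are distinct and that every $A_j>0$.

The same eigenvectors diagonalize both blocks in Eq. (13). Summing the rank-one term exactly gives

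$$
a_{\rm eff}=\bar a-\frac{\Phi}{1+U\Phi},\qquad
\Phi=\sum_j\frac{A_j}{2}\left[\frac1{1-\sqrt{\Omega_j/\Omega}}+\frac1{1-i\sqrt{\Omega_j/\Omega}}\right].\tag{15}
$$

Taking $\Omega\to\infty$ and using Eq. (5), we find $\sum_jA_j=W/(1-UW)$.

For $\rho=0$, every $\Omega_j$ is a lossless resonance of strength $A_j$, and $\sum_jA_j=W$. A sinusoidal $a(t)$ thus saturates Eq. (8) and the lower bound in Eq. (9).

For $\rho>0$, we define the widths $\delta_j=UA_j\Omega_j$. Equation (15) becomes

$$
\boxed{\;\frac{\bar a-a_{\rm bg}}{a_{\rm eff}-a_{\rm bg}}=1+\sum_{j=1}^\infty\frac{\delta_j}{2\Omega_j}\left[\frac1{1-\sqrt{\Omega_j/\Omega}}+\frac1{1-i\sqrt{\Omega_j/\Omega}}\right].\;}\tag{16}
$$

The widths obey the exact sum rule

$$
\sum_j\frac{\delta_j}{\Omega_j}=\frac{\bar a-a_h}{a_h-a_{\rm bg}}.\tag{17}
$$

The inelasticity is not an independent parameter. It is fixed by the positions and widths:

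$$
\gamma(\Omega)\equiv{\rm Im}\frac1{a_{\rm eff}-a_{\rm bg}}=\frac U2\sum_j\frac{\delta_j\sqrt{\Omega/\Omega_j}}{\Omega+\Omega_j}.\tag{18}
$$

At each $\Omega_j$, $a_{\rm eff}$ equals $a_{\rm bg}$. Between consecutive $\Omega_j$, the real part of Eq. (16) passes through zero, and there $|a_{\rm eff}-a_{\rm bg}|=1/\gamma$.

Since $\gamma>0$, there are no real poles, and the upper bound in Eq. (9) is attained. A sinusoidal $a$ and a sinusoidal $1/a$ of relative amplitude $\alpha$ both have $a_h/\bar a=\sqrt{1-\alpha^2}$. Both ends of Eq. (9) are therefore reached for every pair of means.

### 5.3 The weakly driven system

For $1/a=\bar\kappa(1-\alpha\cos\theta)$, Eq. (17) reads

$$
\sum_j\frac{\delta_j}{\Omega_j}=\frac1{\sqrt{1-\alpha^2}}-1,\qquad 0<\alpha<1 .
$$

For small $\alpha$, $A_1\simeq2b^2/\bar a$ gives $\delta_1\simeq\bar\kappa^2\alpha^2/2$, which exhausts this sum up to $O(\alpha^4)$. Equation (18) then gives $\gamma(\Omega_1)\simeq\bar\kappa\alpha^2/8$. Second-order perturbation theory in Eq. (14) gives $\Omega_1\simeq\bar\kappa^2[1+(1+\sqrt2)\alpha^2/2]$. With $\Omega_0=\Omega_1-\delta_1$, we recover all three numbers in Eq. (1).

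### 5.4 High-order resonances

Define the mean dimer binding energy and an imaginary-time action:

$$
\bar E=\langle a^{-2}\rangle,\qquad \sigma=\frac2{\bar E}\int_0^{\ln(1/\rho)}\frac{d\tau}{a(i\tau)^2}.
$$

At the upper limit, the analytically continued field reaches $B_0$ and the dimer reaches threshold. For any fixed waveform (12) and $j\to\infty$, the appendices prove

$$
\Omega_j=\frac{\bar E}{j}\,[1+O(j^{-2})],\tag{19}
$$

$$
\delta_j=\frac{\Omega_j}{2\pi j}\,e^{-j\sigma}\,[1+o(1)]\qquad(\rho>0),\tag{20}
$$

$$
A_j=\frac{e^{-j\sigma}}{\sqrt{2\pi j\bar E}}\,[1+o(1)]\qquad(\rho=0).\tag{21}
$$

To find the inelasticity, note that the vectors $(w_j\Lambda)^{1/2}g^{(j)}$ form an orthonormal basis. Hence $\sum_jA_jw_j/2=\sum_m\sqrt m\,a_m^2$. Equations (19) and (20) give $\sum_jA_jw_j^3<\infty$, so we may expand Eq. (18) at small $\Omega$:

$$
\gamma(\Omega)=\sqrt\Omega\,\sum_{m\ge1}\sqrt m\,\rho^{2m}\,[1+O(\Omega)].\tag{22}
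$$

High-order resonances are thus exponentially narrow, but their peak heights $1/\gamma$ grow as $\sqrt j$.

The integrals are elementary for the two standard drives:

| Drive | $\bar E$ | $\sigma$ |
|---|---|---|
| $1/a=\bar\kappa(1-\alpha\cos\theta)$ | $\bar\kappa^2(1+\alpha^2/2)$ | $2\,{\rm arccosh}(1/\alpha)-\dfrac{6\sqrt{1-\alpha^2}}{2+\alpha^2}$ |
| $a=\bar a(1+\alpha\cos\theta)$ | $\bar a^{-2}(1-\alpha^2)^{-3/2}$ | $2\,{\rm arccosh}(1/\alpha)-2\sqrt{1-\alpha^2}$ |

The second row can be compared with the known limits.

- For $\alpha\to0$, Ref. [3] gives $A_j=2\bar a(\alpha/2)^{2j}\prod_{m<j}(\sqrt{j/m}-1)^{-2}$. At large $j$ this becomes $\bar a(e\alpha/2)^{2j}/\sqrt{2\pi j}$. This agrees with Eq. (21), including the prefactor.
- For $\alpha\to1$, the resonance condition of Ref. [2] is equivalent to $\bar E/\Omega_j=0.862,\ 1.851,\ 2.847,\ldots$. The leading term of Eq. (19) is within 14% even for $j=1$ at this extreme.

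## 6. Summary

For any positive periodic scattering length, the threshold response is a positive superposition of simple poles in $\Omega^{2/3}$, with total weight $\bar a-a_h$. The coefficient $\alpha^2/2$ in Eq. (1) is the weak-driving limit of this weight in units of $\bar a$. The same weight limits the strength and bandwidth of all resonances and sets a floor on the integrated loss. For a sinusoidal field, one real eigenvalue problem determines the complete elastic and inelastic line shape, and its high-order solutions have closed forms at every amplitude.

These results concern the zero-range model in the limit of zero collision energy. For real atoms, the sum rules apply when their weight lies at frequencies well below the scale set by the range of the interaction. Equations (20) and (21) are asymptotic statements at fixed waveform, and we have not proved a rate for their errors. We have not treated drives that cross the pole or the zero of $a(B)$.

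## Appendix A. Resonance positions

This appendix proves Eq. (19). Let $\kappa=1/a$, $g=\sqrt2\sum g_m\sin m\theta$ and $\phi=ag$. Equation (14) becomes $\mathcal B\phi=w\phi$, where $\mathcal B=a|\partial_\theta|^{1/2}$. This operator is self-adjoint on odd functions with norm $\langle\kappa|\phi|^2\rangle^{1/2}$.

Define $\Theta(\theta)=\bar E^{-1}\int_0^\theta\kappa^2\,d\theta'$. Changing variables to $\Theta$ shows that

$$
e_n=(2\kappa/\bar E)^{1/2}\sin n\Theta,\qquad n\ge1,
$$

is an orthonormal basis.

For smooth $f$ and $\Theta'>0$, the standard expansion of a pseudodifferential operator on an oscillating function [11] gives, uniformly in $\theta$,

$$
e^{-in\Theta}|\partial_\theta|^{1/2}(fe^{in\Theta})=\sqrt{n\Theta'}\,f-\frac{i}{2\sqrt{n\Theta'}}\Big(f'-\frac{\Theta''}{4\Theta'}f\Big)+O(n^{-3/2}).
$$

The middle term vanishes for $f=\kappa^{1/2}\propto\Theta'^{1/4}$. Hence $\mathcal B=\mathcal B_0+V$, where

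$$
\mathcal B_0e_n=\mu_ne_n,\qquad\mu_n=\sqrt{n/\bar E},\qquad\|Ve_n\|\le Cn^{-3/2}.
$$

In particular, $V$ is bounded and self-adjoint.

At the midpoint $\xi_j=(\mu_j+\mu_{j+1})/2$, the Hilbert–Schmidt bound gives

$$
\|V(\mathcal B_0-\xi_j)^{-1}\|^2\le C^2\sum_n\frac{n^{-3}}{(\mu_n-\xi_j)^2}=O(1/j).
$$

For large $j$, no eigenvalue of $\mathcal B_0+sV$ crosses $\xi_j$ as $s$ goes from 0 to 1. Thus $w_j$ is the only eigenvalue of $\mathcal B$ in $(\xi_{j-1},\xi_j)$. The ends of this interval are at distance of order $j^{-1/2}$ from $\mu_j$. The spectral theorem now gives, for a suitable sign of $\phi^{(j)}$,

$$
w_j=\mu_j+O(j^{-3/2}),\qquad\|\phi^{(j)}-e_j\|=O(j^{-1}).\tag{A1}
$$

The first estimate is Eq. (19).

## Appendix B. Resonance widths

This appendix proves Eqs. (20) and (21). The strength $A_j$ is exponentially small, so Eq. (A1) does not determine it directly. We use Eq. (A1) near a turning point and then follow a three-term recurrence to $m=1$.

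### B.1 Recurrence relation

Fix $j$, write $h=\Omega_j$, and set $y=bPg$. Subscripts now denote coefficients in the basis $\sqrt2\sin m\theta$, so $y_0=0$. The Fourier coefficients of $P$ are $\rho^{|n|}$. Hence $y_1=(1-\rho^2)\sum a_mg_m$ and

$$
A_j=2y_1^2/(1-\rho^2)^2.\tag{B1}
$$

The waveform satisfies $bP=b+\rho(a-\bar a)$ and $(1-\rho^2)(a-\bar a)=2(\cos\theta-\rho)bP$. We multiply both identities by $g$ and use $(ag)_m=g_m/D_m$, with $D_m=\sqrt{mh}$. This gives

$$
y_m=[b+\rho(D_m^{-1}-\bar a)]\,g_m,\qquad y_{m+1}+y_{m-1}=2c(D_m)\,y_m,\tag{B2}
$$

$$
2c(D)=2\rho+\frac{(1-\rho^2)(D^{-1}-\bar a)}{b+\rho(D^{-1}-\bar a)}.
$$

The denominator is positive for $D\le1/a_{\min}$, the only range we use. Note that $c(\kappa(\theta))=\cos\theta$.

Suppose $y_1=0$. Then Eq. (B2) gives $g_m=0$ whenever $D_m\le1/a_{\min}$. It follows that $(g,Sg)=\sum g_m^2/D_m<a_{\min}\|g\|^2$, which is impossible. Thus $A_j>0$, and each eigenvalue is simple.

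### B.2 Turning point

Let $x_t=\kappa(0)^2$. For $0<x\le x_t$, define $\chi(x)\ge0$ by $\cosh\chi=c(\sqrt x)$, or equivalently $\kappa(i\chi)^2=x$. Set $I(x)=\int_x^{x_t}\chi\,dx'$. Integration by parts gives $2I(0)=\sigma\bar E$.

Near $\theta=0$,

$$
\kappa^2=x_t+\eta\theta^2+O(\theta^4),\qquad\eta=\frac{2b\,\kappa(0)^3P(0)^2}{1-\rho^2}.
$$

Fix a large $L$, and choose an integer $N$ with $x_t-Nh=(L+o(1))\eta^{1/3}h^{2/3}$. By Eq. (A1),

$$
y_N=\bar E^{-1/2}\big\langle bP\kappa^{3/2}\cos(j\Theta-N\theta)\big\rangle+O(h).
$$

The term with phase $j\Theta+N\theta$ is nonstationary and has been absorbed into the error.

Substitute $\theta=(h/\eta)^{1/3}s$. On bounded intervals of $s$, the phase tends to $Ls+s^3/3$. The derivative of the phase is monotone on each half-period. One integration by parts therefore bounds the relative contribution of $|s|>s_0$ by $O(s_0^{-2})$ at fixed $L$. Hence

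$$
y_N=\Big[\frac{b(1-\rho^2)\eta}{2\bar E}\Big]^{1/2}\Big(\frac h\eta\Big)^{1/3}[{\rm Ai}(L)+o(1)].
$$

Write $\chi_m=\chi(mh)$. We have $\chi_N\sim(h/\eta)^{1/3}\sqrt L$ and $I(Nh)/h\to\frac23L^{3/2}$. The large-$L$ expansion of the Airy function gives

$$
y_N^2=\frac{b(1-\rho^2)}{8\pi j\chi_N}\,e^{-2I(Nh)/h}\,(1+\epsilon).\tag{B3}
$$

Here and below, $\epsilon$ denotes a quantity with $\limsup_{j\to\infty}|\epsilon|\le CL^{-3/2}$.

### B.3 Forbidden region

For $1\le m\le N$, define

$$
\lambda_m=e^{-\chi_m},\qquad q_m=(1-\lambda_m^2)^{-1/2},\qquad G_m=\prod_{l<m}\lambda_l^2,\qquad\psi_m=q_mG_m^{-1/2}.
$$

The sequence $\psi_m$ nearly solves Eq. (B2). Its residual is $r_m\psi_m=2c(D_m)\psi_m-\psi_{m+1}-\psi_{m-1}$, where

$$
q_mr_m=(\lambda_mq_m-\lambda_{m-1}q_{m-1})-(q_{m+1}-q_m)/\lambda_m .
$$

Regard $\lambda$ and $q$ as functions of $x$. The first-order Taylor terms cancel, because $(\lambda q)'=q'/\lambda$. Near $x=0$, $\lambda$ is smooth in $\sqrt x$. It tends to $\rho$, and behaves as $b\sqrt x$ if $\rho=0$. Near $x_t$, $\chi$ is smooth in $\sqrt{x_t-x}$ and vanishes linearly in that variable. The Taylor remainder therefore obeys

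$$
q_m^2|r_m|\le Ch^2\big[(mh)^{-3/2}+(x_t-mh)^{-5/2}\big]\qquad(2\le m<N).
$$

Summing, we obtain

$$
\sum_{m=2}^{N-1}q_m^2|r_m|\le C(h^{1/2}+L^{-3/2}).\tag{B4}
$$

Let $\zeta_m=y_m/\psi_m$ and $F_m=\psi_m\psi_{m+1}(\zeta_{m+1}-\zeta_m)$. Equation (B2) gives $F_m-F_{m-1}=r_m\psi_m^2\zeta_m$. Summing twice, for $n\le N$,

$$
\zeta_n=\zeta_1+F_1\sum_{m=1}^{n-1}\frac1{\psi_m\psi_{m+1}}+\sum_{l=2}^{n-1}r_l\zeta_l\,\psi_l^2\sum_{m=l}^{n-1}\frac1{\psi_m\psi_{m+1}}.\tag{B5}
$$

Since $q_m$ increases, $1/(\psi_m\psi_{m+1})\le G_m-G_{m+1}$. The kernel multiplying $r_l\zeta_l$ is thus at most $q_l^2$. For large $L$, Eq. (B4) then bounds $\max|\zeta_n|$ by $C|y_1|$ and shows that the last term is $\epsilon y_1$.

As $h\to0$, the other terms have the following limits:

- $\zeta_1/y_1\to(1-\rho^2)^{1/2}$.
- $F_1/y_1=\lambda_1q_1-(q_2-q_1)/\lambda_1\to\rho(1-\rho^2)^{-1/2}$.
- For $n=N$, the first sum in Eq. (B5) tends to $\sum_m\rho^{2m-1}(1-\rho^2)=\rho$. Its tail beyond index $l$ is at most $G_l\to\rho^{2l-2}$, which justifies the termwise limit.

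Hence $\zeta_N=y_1(1-\rho^2)^{-1/2}(1+\epsilon)$. Using $q_N^2\sim1/(2\chi_N)$,

$$
y_N^2=\frac{y_1^2}{2\chi_N(1-\rho^2)}\exp\Big(2\sum_{m<N}\chi_m\Big)(1+\epsilon).\tag{B6}
$$

### B.4 Matching

For $\rho>0$, we evaluate the sum in Eq. (B6) by the trapezoid rule, with $\chi(0)=\ln(1/\rho)$ and $\chi_N\to0$. The square-root behavior at the two ends makes the error $O(h^{1/2})$. For $\rho=0$, we apply the trapezoid rule to $\chi+\ln(b\sqrt x)$, which vanishes at $x=0$, and Stirling's formula to the logarithm. The result is

$$
\exp\Big(2\sum_{m<N}\chi_m\Big)=Z\,e^{2[I(0)-I(Nh)]/h}[1+o(1)],\qquad
Z=\begin{cases}\rho,&\rho>0,\\ b\sqrt{h/2\pi},&\rho=0.\end{cases}
$$

We equate Eqs. (B3) and (B6) and use Eq. (B1). By Eq. (19), $2I(0)/h=j\sigma+O(1/j)$. Therefore

$$
A_j=\frac{b}{2\pi jZ}\,e^{-j\sigma}(1+\epsilon).
$$

The left side does not depend on $L$, so letting $L\to\infty$ replaces $\epsilon$ by $o(1)$. The two values of $Z$ give Eqs. (20) and (21).
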